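\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MCG}{MCG}
\newcommand{\loopg}{\mathcal{L}}
\newcommand{\arcg}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Polygons and the automorphisms of loop and arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Schaffer-Cohen's theorem that each automorphism of the loop graph, or of a relative arc graph, of an infinite-type surface comes from a unique mapping class. We cut a compact piece of the surface into a single polygon and show that an automorphism must carry this polygon to another one. The argument treats both graphs at once, and it assumes nothing about the automorphisms of finite-type arc or curve complexes.
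\end{abstract}

\section{Introduction and Main Result}\label{intro}

A recurring theme in the study of mapping class groups is that a graph built from curves or arcs has no symmetries beyond those of the surface. For all but a few surfaces of finite type, this was proved for the curve complex by Ivanov \cite{ivanov}, Korkmaz \cite{kork}, and Luo \cite{luo}, and for the arc complex by Irmak and McCarthy \cite{irmak}. Disarlo \cite{disarlo} treated arc complexes of surfaces with marked points on the boundary.

For curve graphs of infinite-type surfaces the corresponding result is due to Hern\'andez Hern\'andez, Morales, and Valdez \cite{HMV} and to Bavard, Dowdall, and Rafi \cite{BDR}. Those graphs are bounded, so for geometric purposes one turns to the loop and arc graphs of Bavard \cite{bavard} and of Aramayona, Fossas, and Parlier \cite{aramayona}. Their automorphisms were determined by Schaffer-Cohen \cite{SC}, and our aim is to give a simpler proof of that result.

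All surfaces are connected and orientable, and only subsurfaces have boundary. A surface has \emph{infinite type} when its fundamental group is not finitely generated. For $p \in \Sigma$, the vertices of the \emph{loop graph} $\loopg(\Sigma,p)$ are the isotopy classes of unoriented essential simple loops at $p$, and edges record disjointness away from $p$. We write $\MCG^*(\Sigma,p)$ for the group of isotopy classes of homeomorphisms of the pair $(\Sigma,p)$, with reversal of orientation allowed.

\begin{theorem}[\cite{SC}]\label{main}
If $\Sigma$ has infinite type and $p \in \Sigma$, then the natural homomorphism $\MCG^*(\Sigma,p) \to \Aut(\loopg(\Sigma,p))$ is bijective.
\end{theorem}

The proof in \cite{SC}, which is the only one we know, builds a special infinite triangulation and constructs a homeomorphism one triangle at a time. It relies on Propositions 3.3--3.8 of \cite{irmak}, most of which are case analyses showing that automorphisms respect triangles, degenerate triangles, and the relative orientations of adjacent triangles. We proceed instead as follows:
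\begin{enumerate}
\item Cut a large compact subsurface $S$ into one polygon and some annuli.
\item Show that an automorphism $f$ takes the diagonals of this polygon to the diagonals of another polygon, and then that it respects the sides.
\item Reglue to get an embedding of $S$ that induces $f$.
\item Alternate between $f$ and $f^{-1}$ to get a homeomorphism of $\Sigma$.
\end{enumerate}

A large polygon has two advantages over a triangle. It has diagonals, and their crossings determine the cyclic order of its corners. Also, with only one polygon there are no relative orientations to compare, because an orientable surface leaves just one way to glue a given pair of sides. As a result we need neither an infinite triangulation nor any of the propositions of \cite{irmak}.

The number of basepoints plays no role in this argument. Let $P$ be a nonempty finite set of punctures (isolated planar ends) of $\Sigma$. The \emph{relative arc graph} $\arcg(\Sigma,P)$ has as vertices the isotopy classes of unoriented essential simple arcs with both ends in $P$, again with edges for disjointness. Let $\MCG^*(\Sigma,P)$ be the subgroup of the extended mapping class group that preserves the set $P$.

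\begin{theorem}[\cite{SC}]\label{main_arc}
If $\Sigma$ has infinite type and $P$ is a nonempty finite set of its punctures, then the natural homomorphism $\MCG^*(\Sigma,P) \to \Aut(\arcg(\Sigma,P))$ is bijective.
\end{theorem}

In \cite{SC} this is deduced from Theorem \ref{main} by a further argument; here the two theorems have the same proof. Beyond basic surface topology we quote two results, Facts \ref{flips} and \ref{alex}, both of which also underlie \cite{SC}.

Several of our ideas have appeared elsewhere. Disarlo \cite{disarlo} recognizes complementary regions of arcs from links in the arc complex, and uses the fact that only polygons with at most one puncture contain finitely many arcs. The first paragraph of the proof of Lemma \ref{sides} is the known argument that the symmetries of the associahedron are dihedral \cite[Lemma 2.2]{CSZ}. Passing from one triangulation to all arcs by elementary moves goes back to \cite{ivanov, irmak}. Exhaustions by subsurfaces are used in \cite{HMV, BDR, SC}, and our back-and-forth version is modelled on the classification of noncompact surfaces \cite{richards}.

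\section{Polygons in infinite-type surfaces}\label{general}

From now on $\Sigma$ has infinite type and $P \subset \Sigma$ is a nonempty finite set of marked points, which we count among the punctures. Homeomorphisms and embeddings map $P$ to $P$, and isotopies fix $P$. Theorem \ref{main} is then the case $P=\{p\}$, and Theorem \ref{main_arc} is recovered by deleting $P$.

Two arcs, or an arc and a curve, \emph{cross} if they cannot be made disjoint outside $P$ by an isotopy. An \emph{arc system} is a nonempty finite set of arcs, no two of which cross. We use freely the standard facts on minimal position, isotopy, and Dehn twists \cite{epstein, primer}. In particular, geodesics for a complete hyperbolic metric on $\Sigma \setminus P$ with cusps at $P$ put all arcs in minimal position at once, and disjoint representatives of an arc system are unique up to an isotopy of $\Sigma$.

Cutting $\Sigma$ along an arc system $C$ produces its \emph{regions}. The boundary circles of a region are divided by \emph{corners} into \emph{sides}. Different corners may be the same marked point, and two sides may be the same arc. An arc that neither belongs to $C$ nor crosses a member of $C$ lies in a unique region.

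A \emph{polygon} is a region that is a disc without punctures, and its \emph{diagonals} are the arcs lying in it. We number the corners of an $n$-gon cyclically by $\mathbb{Z}/n$ and write $[i,j]$ for the side or diagonal from $i$ to $j$. The \emph{ear} at $i$ is $[i-1,i+1]$. For $n \geq 4$ the following are clear from a picture:
\begin{itemize}
\item[(a)] An arc that crosses a diagonal either is a diagonal or crosses a side.
\item[(b)] An arc that crosses a side also crosses a diagonal.
\item[(c)] The diagonal $[i,j]$ crosses the ears at $i$ and $j$ and no others. Hence ears cross exactly when they are at consecutive corners, and any two diagonals are joined by a chain of diagonals, each crossing the next.
\end{itemize}

A \emph{core} is a compact connected subsurface $S$, containing $P$ in its interior, with two properties. First, the closure of each component of $\Sigma \setminus S$ is noncompact and has just one boundary circle. Second, the genus $g$ and the number $b$ of boundary circles of $S$ satisfy $4g+b \geq 7$.

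Every compact set lies in a core. Indeed, enclose it in a compact connected subsurface, absorb the compact complementary components, and add bands to join up the boundary circles of each remaining component. The inequality holds once the compact set is large enough, since $\Sigma$ has infinite type.

A \emph{triangulation} of a core $S$ is a maximal arc system in $S$. It cuts $S$ into triangles and $b$ \emph{holed monogons}, that is, annuli bounded by one side and one circle of $\partial S$. An arc is \emph{folded} if it forms two sides of the same triangle. Deleting an arc $e$ that is not folded creates a quadrilateral or a holed bigon. This piece contains exactly one other arc $e^*$, which crosses $e$; in the holed bigon, $e$ and $e^*$ are the loops around the hole based at the two corners. Replacing $e$ by $e^*$ is an \emph{elementary move}.

\begin{fact}[Hatcher \cite{hatcher}]\label{flips}
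Finitely many elementary moves suffice to turn any triangulation of a core into any other.
\end{fact}

By an Euler characteristic count, a triangulation $T$ of $S$ has $4g+b+2|P|-4 \geq 5$ triangles. Their adjacency graph is connected, because each holed monogon has only one side. Choose a spanning tree of this graph, and let $C$ be the set of arcs of $T$ not dual to its edges. The triangles merge into one region $\Pi$ of $C$, a polygon with $n \geq 7$ sides, which we call a \emph{spanning polygon} of $T$. Each arc of $C$ occurs as a side of $\Pi$ either twice or once, and in the second case we call it \emph{free}. Beyond each free side is a region having no other side, and $S$ meets this region in a collar of its boundary.

\section{Recognizing a polygon}\label{recognizing}

Let $f$ be an automorphism of the arc graph, so that $f$ and $f^{-1}$ preserve crossing. Throughout this section $\Pi$ is a spanning $n$-gon of a triangulation of a core $S$, and $C$ is the set of arcs forming its sides.

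\begin{lemma}\label{diagonals}
Some region $\Pi'$ of $f(C)$ is an $n$-gon whose diagonals are exactly the images of the diagonals of $\Pi$.
\end{lemma}

\begin{proof}
Let $D$ be the set of these images. By (c) they all lie in one region $R$ of $f(C)$, and by (a),
\begin{equation}\label{closed}
\text{an arc that crosses a member of $D$, but none of $f(C)$, is in $D$.}\tag{$*$}
\end{equation}
If $R$ is a polygon, then \eqref{closed} and (c) show that $D$ consists of all its diagonals, and counting these shows that $R$ has $n$ sides. It remains to rule out the other possibilities.

Suppose $R$ is a once-punctured disc with $m$ sides. At most $m$ arcs in $R$ can be pairwise disjoint, while $D$ contains $n-3$ such arcs, so $m \geq n-3$. Consider the $m$ loops around the puncture, one based at each corner. They cross pairwise, and every arc in $R$ crosses one of them, so by \eqref{closed} they all belong to $D$. But pairwise crossing diagonals of $\Pi$ share no corners, so $m \leq n/2$. This contradicts $n \geq 7$.

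Suppose now that $R$ is not a disc with at most one puncture. Some $a \in D$ has an end at a corner of $R$. To see this, take any member of $D$ and suppose it does not. Join one of its endpoints $q$ to a corner by an arc $r$ in $R$, and let $a$ be the loop at that corner closely encircling $r$. Every arc ending at $q$ other than $r$ crosses $a$, so $a \in D$ by \eqref{closed}.

Let $\beta$ be a boundary circle of $R$ containing an end of $a$. Let $A$ be a collar of $\beta$, with other boundary circle $\gamma$. Since $R \setminus A$ is not a disc with at most one puncture, $\gamma$ is essential, and from every corner on $\beta$ there is an arc in $R$ that crosses $\gamma$. (Run to a corner or marked point beyond $\gamma$ if there is one; otherwise follow an essential arc of $R \setminus A$ and return.)

If $a$ crosses $\gamma$, put $c=a$. If not, we may take $a \subset A$, where it cuts off a disc. Since $a$ is essential and is not a side, the segment of $\beta$ on this disc has a corner $v$ in its interior; let $c$ be an arc in $R$ from $v$ that crosses $\gamma$.

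Let $\tau$ be the Dehn twist about $\gamma$. The arcs $\tau^k(c)$ lie in $R$, and their intersection numbers with $c$ tend to infinity. Thus there are infinitely many of them, and for large $k$ they cross $a$: in the first case because $a=c$, and in the second because they start at $v$ and must leave the disc. By \eqref{closed} the finite set $D$ contains infinitely many arcs, a contradiction.
\end{proof}

We use primes for the sides and diagonals of $\Pi'$.

\begin{lemma}\label{sides}
The corners of $\Pi'$ can be numbered cyclically so that $f([i,j])=[i,j]'$ for all $i \neq j$.
\end{lemma}

\begin{proof}
A diagonal that cuts off $k$ corners crosses $k(n-2-k)$ diagonals, and this number is smallest exactly for the ears. So $f$ takes ears to ears, and we number the corners of $\Pi'$ so that the ear at $i$ goes to the ear at $i$. By (c) this numbering is cyclic and $f([i,j])=[i,j]'$ for every diagonal.

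For the sides it suffices, by symmetry, to consider $s=[0,1]$. Let $Q \subset \Pi$ and $Q' \subset \Pi'$ be the quadrilaterals with corners $0,1,3,5$. As $n \geq 7$, the other three sides of $Q$ are diagonals of $\Pi$. Extend $C$ and these three diagonals to a triangulation of $S$. The triangle along $s$ inside $Q$ has diagonals of $\Pi$ as its other sides, so $s$ is not folded. Thus there is an arc $s^*$ that crosses $s$ and no other arc of this triangulation.

By (b), $s^*$ crosses a diagonal of $Q$, and it is not a diagonal itself. The same is then true of $f(s^*)$ and $Q'$, so by (a), $f(s^*)$ crosses a side of $Q'$. It does not cross $[1,3]'$, $[3,5]'$, or $[5,0]'$, so it crosses $[0,1]'$. But $[0,1]'$ belongs to $f(C)$, and the only member of $f(C)$ that $f(s^*)$ crosses is $f(s)$. Hence $f(s)=[0,1]'$.
\end{proof}

In particular, every arc of $f(C)$ is a side of $\Pi'$, and the sides of $\Pi$ and $\Pi'$ are paired in the same pattern.

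\begin{lemma}\label{outside}
Every region of $f(C)$ other than $\Pi'$ has exactly one side.
\end{lemma}

\begin{proof}
Otherwise such a region $R$ has sides $f(s)$ and $f(t)$, where $s$ and $t$ are distinct free sides of $\Pi$. Choose a diagonal $d$ that cuts $\Pi$ into polygons $\Pi_1$ and $\Pi_2$ with $s$ on $\Pi_1$ and $t$ on $\Pi_2$. Let $\Pi_1'$ and $\Pi_2'$ be the corresponding parts of $\Pi'$.

Draw an arc that starts at a corner of $\Pi_1'$ not on the side $f(s)$, passes through $f(s)$ into $R$, passes through $f(t)$ into $\Pi_2'$, and ends at a corner not on the side $f(t)$. It forms no bigon or half-bigon with these sides, so it crosses $f(s)$ and $f(t)$ and no other member of $f(C \cup \{d\})$.

Its preimage under $f$ therefore crosses $s$ and $t$ and no other member of $C \cup \{d\}$. This is impossible: such an arc cannot leave the union of $\Pi_1$ and the region beyond $s$, and so it never reaches $t$.
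\end{proof}

\section{Assembling a homeomorphism}\label{constructing}

Say that an embedding $\phi \colon S \to \Sigma$ of a core \emph{induces} $f$ if $\phi(a)$ represents $f(a)$ for every arc $a$ in $S$.

\begin{lemma}\label{embedding}
For every automorphism $f$ and every core $S$, some embedding of $S$ induces $f$.
\end{lemma}

\begin{proof}
Choose a triangulation of $S$ with spanning polygon $\Pi$, and let $C$ and $\Pi'$ be as in Section \ref{recognizing}. The surface $S$ is obtained from $\Pi$ by gluing the paired sides and attaching a holed monogon to each free side. Let $S'$ be the union of $\Pi'$ with collars of the boundaries of the other regions of $f(C)$. By Lemmas \ref{sides} and \ref{outside}, $S'$ is obtained from $\Pi'$ by the same recipe, since orientability dictates the direction in which paired sides are glued.

Hence there is a homeomorphism $\phi \colon S \to S'$ taking each corner of $\Pi$ to the corner of $\Pi'$ with the same number. It injects the finite set $P$ into itself, so $\phi(P)=P$. By Lemma \ref{sides}, $\phi$ agrees with $f$ on the chosen triangulation.

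Every arc in $S$ belongs to some triangulation. By Fact \ref{flips}, it is therefore enough to show that if $\phi$ agrees with $f$ on a triangulation $T$, and an elementary move replaces $e$ by $e^*$ to give $T^*$, then $\phi(e^*)=f(e^*)$. Let $B$ be the quadrilateral or holed bigon containing $e$ and $e^*$, and let $B'$ be the region of $f(T \setminus \{e\})$ containing $\phi(B)$. The arc $f(e^*)$ crosses $f(e)$ and no other member of $f(T)$, so it lies in $B'$.

If $B$ is a quadrilateral, then $B'=\phi(B)$. If $B$ is a holed bigon, then $B'$ has two sides, by Lemma \ref{outside}, and $\phi(B)$ is a collar of its boundary. In this case $e^*$ cuts a triangle off $B$. Lemma \ref{sides}, applied to a spanning polygon of $T^*$, shows that $f(e^*)$ likewise cuts a triangle off $B'$, so $f(e^*)$ can be isotoped into the collar. In both cases $f(e^*)$ is an arc of $\phi(B)$ other than $\phi(e)$, and the only such arc is $\phi(e^*)$.
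\end{proof}

The next lemma lets us fit these embeddings together, and it also gives injectivity.

\begin{lemma}\label{trivial}
If an embedding $\psi \colon S \to \Sigma$ of a core induces the identity, then it is the restriction of a homeomorphism of $\Sigma$ isotopic to the identity.
\end{lemma}

\begin{proof}
We turn $\psi$ into the inclusion by isotopies of $\Sigma$. Let $\Pi$ be a spanning polygon with set of sides $C$, and first arrange that $\psi$ maps each arc of $C$ onto itself. Then $\psi(\Pi)$ is a region of $C$. It contains the diagonals of $\Pi$, so it is $\Pi$. As $\psi$ fixes every ear, it fixes every corner, and so it preserves each side together with its direction.

We can therefore make $\psi$ the identity on $C$, and then on $\Pi$ by the Alexander trick. The rest of $S$ consists of collars of the boundaries of the other regions, and uniqueness of collars finishes the proof.
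\end{proof}

\begin{fact}[Theorem 1.1 of \cite{alexander}]\label{alex}
An orientation-preserving homeomorphism of an infinite-type surface that fixes the isotopy class of every essential simple closed curve is isotopic to the identity.
\end{fact}

\begin{cor}\label{bijective}
Every automorphism of $\arcg(\Sigma,P)$ is induced by exactly one element of $\MCG^*(\Sigma,P)$. That is, Theorems \ref{main} and \ref{main_arc} hold.
\end{cor}

\begin{proof}
Suppose a homeomorphism $h$ fixes every arc. By Lemma \ref{trivial}, on each core it agrees with a homeomorphism isotopic to the identity. So $h$ preserves orientation and fixes the isotopy class of every simple closed curve in $\Sigma \setminus P$. Fact \ref{alex}, applied to $\Sigma \setminus P$, shows that $h$ is trivial in $\MCG^*(\Sigma,P)$.

Now let $f$ be an automorphism, and choose compact sets $K_1 \subset K_2 \subset \dotsb$ whose interiors cover $\Sigma$. We construct cores $S_k \supset K_k$ and embeddings $\phi_k \colon S_k \to \Sigma$, inducing $f$ for odd $k$ and $f^{-1}$ for even $k$, such that
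\[
\phi_k(S_k) \subset S_{k+1} \qquad\text{and}\qquad \phi_{k+1} \circ \phi_k = \mathrm{id}_{S_k}.
\]
Lemma \ref{embedding} provides $\phi_1$. Given $\phi_k$, choose a core $S_{k+1}$ containing $\phi_k(S_k) \cup K_{k+1}$, and an embedding $\psi$ of $S_{k+1}$ inducing the appropriate one of $f^{\pm 1}$. Then $\psi \circ \phi_k$ induces the identity, so by Lemma \ref{trivial} it extends to a homeomorphism $h$ isotopic to the identity. Put $\phi_{k+1}=h^{-1} \circ \psi$.

We now have $S_k \subset \phi_{k+1}(S_{k+1}) \subset S_{k+2}$, and on $S_k$,
\[
\phi_{k+2} = \phi_{k+2} \circ \phi_{k+1} \circ \phi_k = \phi_k.
\]
So the odd-numbered embeddings combine to a continuous map $\phi \colon \Sigma \to \Sigma$, and the even-numbered ones combine to a continuous inverse of $\phi$. Each arc lies in $S_k$ for some odd $k$, and therefore the homeomorphism $\phi$ induces $f$.
\end{proof}

\end{document}
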